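# A short proof of the Borodin–Olshanski theorem on Markov processes on the boundary of the Gelfand–Tsetlin graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodin and Olshanski constructed Feller processes on the boundary of the Gelfand–Tsetlin graph whose unique invariant laws are the $zw$-measures. We give a short elementary proof of their theorem, based on two identities for the jump rates. It needs no formula for transition probabilities and no theory of birth and death processes. The same two identities also give their dynamics on infinite Gelfand–Tsetlin patterns.

## 1. The theorem

Functions are column vectors, measures are row vectors, and inequalities between matrices are entrywise.

**The graph.** Encode a signature $\lambda$ of length $N$ by $x_i=\lambda_i+N-i$. Level $N$ of the Gelfand–Tsetlin graph becomes $X_N=\{x\in\mathbb Z^N:x_1>\dots>x_N\}$. For $x\in\mathbb Z^{N+1}$ and $y\in\mathbb Z^N$, let $I(x,y)$ be the indicator of the interlacing relation
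$$x_1>y_1\ge x_2>y_2\ge\dots>y_N\ge x_{N+1}.$$
It vanishes outside $X_{N+1}\times X_N$, and we also regard it as a matrix of that format. Put
$$h_N(x)=\prod_{i<j}\frac{x_i-x_j}{j-i},$$
and let $H_N$ be the diagonal matrix on $X_N$ with entries $h_N(x)\ge1$. Weyl's dimension formula and the branching rule say that $Ih_N=h_{N+1}$. So the *link* $\Lambda^{N+1}_N=H_{N+1}^{-1}IH_N$ is a stochastic matrix. A sequence of probability measures $\mu_N$ on $X_N$ is *coherent* if $\mu_{N+1}\Lambda^{N+1}_N=\mu_N$ for all $N$.

**The boundary.** Let $\Omega$ be the set of $\omega=(\alpha^\pm,\beta^\pm,\delta^\pm)$, where $\alpha^\pm,\beta^\pm$ are nonincreasing nonnegative sequences, $\delta^\pm$ are real numbers, and
$$\gamma^\pm:=\delta^\pm-\sum_i(\alpha_i^\pm+\beta_i^\pm)\ge0,\qquad \beta_1^++\beta_1^-\le1 .$$
In the product topology the sets $\Omega_R=\{\delta^++\delta^-\le R\}$ are compact, and $\Omega$ is locally compact with a countable base. For $|u|=1$ put $\zeta_\pm=u^{\pm1}-1$, and define
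$$\Phi_\omega(u)=\prod_\pm e^{\gamma^\pm\zeta_\pm}\prod_i\frac{1+\beta_i^\pm\zeta_\pm}{1-\alpha_i^\pm\zeta_\pm}=\sum_{n\in\mathbb Z}\varphi_n(\omega)u^n,$$
$$\Lambda^\infty_N(\omega,x)=h_N(x)\det[\varphi_{x_i-N+j}(\omega)]_{i,j=1}^N .$$

**Boundary theorem** (Edrei–Voiculescu, in the form of [O1, Theorem 1.3 and §9]; see also [V]). *The $\Lambda^\infty_N$ are Markov kernels from $\Omega$ to $X_N$. The map $\mu\mapsto(\mu\Lambda^\infty_N)_{N\ge1}$ is a bijection from the Borel probability measures on $\Omega$ onto the coherent sequences.*

This is the only result beyond textbook material that we quote. It involves no dynamics, it is needed even to define the $zw$-measure on $\Omega$, and the original proof quotes it too.

**The chains.** Let $z,z',w,w'\in\mathbb C$ satisfy
$$(z+k)(z'+k)>0,\qquad (w+k)(w'+k)>0\qquad\text{for all }k\in\mathbb Z. \tag{1}$$
Then $\Sigma=z+z'+w+w'$ is real. For $x\in\mathbb Z$ define the positive rates
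$$a_N(x)=(x-z-N+1)(x-z'-N+1),\qquad b(x)=(x+w)(x+w').$$
They satisfy
$$a_{N+1}(x)=a_N(x-1), \tag{R1}$$
$$a_N(x-1)+b(x+1)-a_N(x)-b(x)=c_N,\qquad c_N:=\Sigma+2N. \tag{R2}$$
The generator of $N$ independent particles with these rates is
$$\mathcal A_Nf(x)=\sum_{i=1}^N\Big(a_N(x_i)[f(x+e_i)-f(x)]+b(x_i)[f(x-e_i)-f(x)]\Big),\qquad x\in\mathbb Z^N .$$
Let $A_N$ be the $X_N\times X_N$ block of its matrix. The Doob transform of [BO1] is
$$Q_N=H_N^{-1}(A_N-d_N)H_N,\qquad d_N=-\sum_{k=1}^{N-1}kc_k .$$
When $\Sigma>-1$, the level $N$ *$zw$-measure* is the probability measure
$$M_N(x)\propto h_N(x)^2\prod_{i=1}^NW_N(x_i),$$
where
$$W_N(x)=\frac1{\Gamma(z+N-x)\Gamma(z'+N-x)\Gamma(w+1+x)\Gamma(w'+1+x)}>0 .$$

A Markov semigroup is *Feller* if it preserves the space $C_0$ of continuous functions vanishing at infinity and is strongly continuous on it.

**Theorem 1** (Borodin–Olshanski [BO1, §§1.3–1.4]). *Assume (1).*

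*(a) Each $Q_N$ is the rate matrix of a unique Markov semigroup $P_N(t)$. This semigroup is Feller, and*
$$P_{N+1}(t)\Lambda^{N+1}_N=\Lambda^{N+1}_NP_N(t). \tag{2}$$

*(b) There is a unique Markov semigroup $P(t)$ on $\Omega$ such that*
$$P(t)\Lambda^\infty_N=\Lambda^\infty_NP_N(t)\qquad\text{for all }N\ge1,\ t\ge0. \tag{3}$$
*It is Feller.*

*(c) If $\Sigma>-1$, the $M_N$ are well defined and coherent. The corresponding measure $M$ on $\Omega$, the spectral $zw$-measure, is the unique invariant probability measure of $P(t)$.*

As for any Feller semigroup, there is then a Markov process with càdlàg paths for each initial law [EK, Theorem 4.2.7]. The companion result on infinite patterns [BO1, §1.5] is Theorem 2 in §5.

## 2. Earlier proofs, and what is new

The original proof occupies §§2–7 of [BO1], and the dynamics on patterns takes §§8–9. The simplest earlier proof of the key relation (2) that I know is due to Assiotis [A]. He uses Siegmund duality of birth and death semigroups to intertwine their Karlin–McGregor determinants, and then applies an $h$-transform. He also treats dynamics on patterns, and he allows general rates.

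For the two Feller properties, of $P_N(t)$ and of $\Lambda^\infty_N$, I know only the proofs in [BO1]. The second is repeated in [BO2].

What is new here is the proof. It makes the following replacements.

| Step | Earlier proofs | Here |
|---|---|---|
| Intertwining (2) | Shifted Schur polynomials and domains of generators [BO1]; or duality of semigroups and Karlin–McGregor determinants [A] | Two sums agree term by term; comparison of finite matrices |
| Non-explosion | Feller's birth and death theory and the Karlin–McGregor formula [BO1] | The Lyapunov function $1+\sum x_i^2$ |
| $P_N(t)$ is Feller | Laplace transforms of passage times and the Karlin–McGregor formula [BO1] | A column sum, given by (R2) |
| $\Lambda^\infty_N$ is Feller | Four steps, with subsequences, a shift of $\Omega$ and a contour deformation [BO1, BO2] | A mean and a variance |
| Dynamics on patterns | General multilevel couplings [BO1, A] | Blocked jumps cancel in pairs |

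The coherence of the $M_N$, which [BO1] imports from [O1], comes out as a consequence. The hypothesis $\Sigma>-1$ is used only in (c).

Several ideas are borrowed.

- The passage from (2) to the boundary, including the density argument, is the method of intertwiners of [BO1]. We reprove it without their appeal to a Borel isomorphism theorem.
- The fact that $\mathcal A_N$ does not raise degrees is also used in [BO1].
- Lemma 1 is an infinitesimal, many-particle form of Siegmund duality [S], whose role in this problem was found in [A].
- Lemma 2 is a version of standard minimality and Lyapunov arguments.
- A continuous analogue of inequality (4) appears in [AL].
- Checking intertwinings for push-block dynamics directly on rate matrices goes back at least to Warren and Windridge [WW].

## 3. Three lemmas

**Lemma 1.** $Q_{N+1}\Lambda^{N+1}_N=\Lambda^{N+1}_NQ_N$.

*Proof.* Since $d_{N+1}=d_N-Nc_N$, the claim is that $A_{N+1}I=IA_N-Nc_NI$. Fix $x\in X_{N+1}$ and $y\in X_N$. Because $I$ vanishes outside $X_{N+1}\times X_N$, the $(x,y)$ entry of the left side is
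$$\sum_ia_{N+1}(x_i)\,[I(x+e_i,y)-I(x,y)]+\sum_ib(x_i)\,[I(x-e_i,y)-I(x,y)].$$
By (R2) and (R1), the same entry of the right side is
$$\sum_ja_{N+1}(y_j)\,[I(x,y-e_j)-I(x,y)]+\sum_jb(y_j+1)\,[I(x,y+e_j)-I(x,y)].$$

The value of $I$ depends only on the set $\{(i,j):x_i>y_j\}$. Raising a coordinate of $x$, or lowering a coordinate of $y$, changes this set only if that coordinate belongs to a pair with $x_i=y_j$. Such pairs are disjoint, since $x$ and $y$ each have distinct coordinates. For such a pair, both moves just add $(i,j)$ to the set, and their coefficients are equal. So the first sums agree term by term.

The second sums agree in the same way, using the pairs with $x_i=y_j+1$, for which both moves just remove $(i,j)$. ∎

Call a real square matrix $A$ on a countable set *local* if its off-diagonal entries are nonnegative and each row and column has finite support. For a finite set $F$, let $A_F$ be its $F\times F$ block. The entries of $e^{tA_F}$ are nonnegative and increase with $F$, as one sees by adding a multiple of the identity and expanding the exponential. Define $e^{tA}$ as their limit, with entries in $[0,\infty]$.

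If $A\mathbf 1=0$, then $e^{tA_F}$ describes the chain with rates $A$ killed on leaving $F$. Hence $e^{tA}$ is the usual substochastic *minimal semigroup*, that of the chain killed at explosion. If it is stochastic, it is the only Markov semigroup with rates $A$ [An, §2.2].

**Lemma 2.** *Let $A,B$ be local matrices and let $t\ge0$.*

*(i) If a matrix $K\ge0$ has finitely supported rows and $AK\le KB$, then $e^{tA}K\le Ke^{tB}$.*

*(ii) If a row vector $\pi\ge0$ satisfies $\pi A\le C\pi$ for a constant $C$, then $\pi e^{tA}\le e^{Ct}\pi$.*

*(iii) Suppose $A\mathbf 1=0$ and $A\psi\le C\psi$, where $C\ge0$ and the function $\psi\ge0$ has finite sublevel sets. Then $e^{tA}$ is stochastic.*

*Proof.* (i) Take a finite set $F$, and a finite set $G$ containing the supports of the rows of $K$ indexed by $F$. Let $K'$ be the $F\times G$ block of $K$. On $F\times G$ we have
$$A_FK'\le AK\le KB=K'B_G .$$
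So $s\mapsto e^{(t-s)A_F}K'e^{sB_G}$ has nonnegative derivative on $[0,t]$, which gives $e^{tA_F}K'\le K'e^{tB_G}$. Let $G$, and then $F$, increase to the whole index sets.

(ii) Apply (i) to the transpose of $A$, the one-column matrix $K=\pi^{\mathsf T}$, and the $1\times1$ matrix $B=C$.

(iii) Let $R>0$, $F=\{\psi\le R\}$ and $g_s=e^{C(t-s)}\psi-R$ for $0\le s\le t$. Since $g_s>0$ off $F$, on $F$ we have $A_Fg_s\le Ag_s\le-\partial_sg_s$. So $e^{sA_F}g_s$ is nonincreasing in $s$, and
$$-R\,e^{tA_F}\mathbf 1\le e^{tA_F}g_t\le g_0=e^{Ct}\psi-R .$$
Thus $e^{tA}\mathbf 1\ge1-e^{Ct}\psi/R$ on $F$. Let $R\to\infty$. ∎

**Lemma 3.** *Each $\varphi_n$ belongs to $C_0(\Omega)$. Consequently $\Lambda^\infty_N$ maps $C_0(X_N)$ into $C_0(\Omega)$.*

*Proof.* Write
$$\Phi_\omega(u)=\prod_\pm e^{\delta^\pm\zeta_\pm}\prod_i\frac{1+\beta_i^\pm\zeta_\pm}{1-\alpha_i^\pm\zeta_\pm}\,e^{-(\alpha_i^\pm+\beta_i^\pm)\zeta_\pm}.$$
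On $\Omega_R$ we have $\alpha_i^\pm+\beta_i^\pm\le R/i$, so the $i$th factor is $1+O(i^{-2})$ uniformly. Hence $\Phi$ is continuous in $(\omega,u)$, and $\varphi_n$ is continuous.

By the definition of $\Phi$, we have $\varphi_n(\omega)=\mathbb P(\xi^+-\xi^-=n)$. Here $\xi^\pm$ is the sum of a Poisson variable of mean $\gamma^\pm$, Bernoulli variables of means $\beta_i^\pm$, and geometric variables of means $\alpha_i^\pm$, all independent. The mean and variance of $\xi^+-\xi^-$ are
$$m=\delta^+-\delta^-,\qquad v=\sum_\pm\Big(\gamma^\pm+\sum_i\beta_i^\pm(1-\beta_i^\pm)+\sum_i\alpha_i^\pm(1+\alpha_i^\pm)\Big).$$
One of $\beta_1^\pm$ is at most $\frac12$, so $\min(\delta^+,\delta^-)\le2v$. Hence $\delta^++\delta^-\le|m|+4v$.

Put $\rho=|u-1|^2$. The Poisson, Bernoulli and geometric factors of $\Phi_\omega(u)$ have squared moduli
$$e^{-\gamma\rho},\qquad 1-\beta(1-\beta)\rho,\qquad (1+\alpha(1+\alpha)\rho)^{-1}.$$
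Each is at most $(1+\sigma^2\rho)^{-1}$, where $\sigma^2$ is the corresponding variance. Multiplying these bounds gives
$$|\Phi_\omega(u)|^2\le(1+v\rho)^{-1}. \tag{4}$$
Fourier inversion and Chebyshev's inequality now give
$$\varphi_n\le\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{\sqrt{1+v|e^{i\theta}-1|^2}},\qquad (n-m)^2\varphi_n\le v .$$
The integral tends to $0$ as $v\to\infty$. So for $\varepsilon>0$, on the set $\{\varphi_n\ge\varepsilon\}$ the first inequality bounds $v$, and the second then bounds $|m|$. This set therefore lies in some $\Omega_R$, which proves $\varphi_n\in C_0(\Omega)$.

It follows that $\Lambda_N^\infty(\cdot,x)\in C_0(\Omega)$ for each $x$. The last claim holds because $\Lambda^\infty_N$ is a contraction and finitely supported functions are dense in $C_0(X_N)$. ∎

## 4. Proof of Theorem 1

### Part (a)

*Row sums.* The matrices $Q_N$ are local, and $Q_1\mathbf 1=0$. Applying Lemma 1 to $\mathbf 1$ gives $Q_N\mathbf 1=0$ for all $N$, by induction. Put $P_N(t)=e^{tQ_N}$.

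*Non-explosion.* In each variable, $\mathcal A_N$ acts by
$$f\mapsto b(x)\,[f(x+1)-2f(x)+f(x-1)]+(a_N(x)-b(x))\,[f(x+1)-f(x)].$$
Since $\deg b=2$ and $\deg(a_N-b)\le1$, it does not raise the degree of a polynomial. It also commutes with permutations of the variables.

Let $\psi=1+\sum x_i^2$. The polynomial $\mathcal A_N(h_N\psi)$ is antisymmetric, so it equals $h_Nq$ for a polynomial $q$ of degree at most $2$. Since $h_N$ vanishes at the lattice neighbours of $X_N$ that lie outside $X_N$, we get
$$Q_N\psi=q-d_N\psi\le C\psi$$
for some $C\ge0$. By Lemma 2(iii), $P_N(t)$ is stochastic. It is therefore the unique Markov semigroup with rates $Q_N$.

*Intertwining.* Lemmas 1 and 2(i) give $P_{N+1}(t)\Lambda^{N+1}_N\le\Lambda^{N+1}_NP_N(t)$. Both sides are stochastic, so they are equal.

*Feller property.* By (R2), each column sum of $A_N$ is at most $Nc_N$. Viewing $h_N$ as a row vector, this says $h_NQ_N\le C'h_N$ with $C'=Nc_N-d_N$. By Lemma 2(ii),
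$$\sum_xh_N(x)P_N(t;x,y)\le e^{C't}h_N(y).$$
Also $h_N\ge1$, and $P_N(t;y,y)\ge e^{tQ_N(y,y)}$ (take $F=\{y\}$). Hence
$$\sum_{x\ne y}P_N(t;x,y)\le h_N(y)\big(e^{C't}-e^{tQ_N(y,y)}\big).$$
So $P_N(t)\mathbf 1_{\{y\}}$ is summable, hence lies in $C_0(X_N)$, and it tends uniformly to $\mathbf 1_{\{y\}}$ as $t\to0$. These indicators span a dense subspace of $C_0(X_N)$, so $P_N(t)$ is Feller.

### Part (b)

Fix $\omega$ and $t$. By (2), the probability measures $\Lambda^\infty_N(\omega,\cdot)P_N(t)$ form a coherent sequence. Let $P(t;\omega,\cdot)$ be the corresponding measure on $\Omega$. By the boundary theorem, this is the one and only choice that satisfies (3).

Let $\mathcal E$ be the linear span of the functions $\Lambda^\infty_Ng$ with $N\ge1$ and $g\in C_0(X_N)$. By Lemma 3, $\mathcal E\subset C_0(\Omega)$. Suppose a finite signed measure $\mu_+-\mu_-$ annihilates $\mathcal E$. Then $\mu_+\Lambda^\infty_N=\mu_-\Lambda^\infty_N$ for all $N$. So $\mu_\pm$ have equal mass, and the boundary theorem gives $\mu_+=\mu_-$. By the Hahn–Banach and Riesz theorems, $\mathcal E$ is dense in $C_0(\Omega)$.

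Integration against $P(t;\omega,\cdot)$ is a contraction from $C_0(\Omega)$ to the bounded functions on $\Omega$, and
$$P(t)\Lambda^\infty_Ng=\Lambda^\infty_NP_N(t)g .$$
By this formula and (a), the operators $P(t)$ preserve $\mathcal E$ and form a strongly continuous semigroup on it. By density, the same holds on $C_0(\Omega)$.

Finally, $P(t)f$ is continuous for every $f\in C_0(\Omega)$. The monotone class theorem then shows that $P(t;\cdot,E)$ is measurable for every Borel set $E$. Thus $P(t)$ is a Feller semigroup of Markov kernels.

### Part (c)

*Finite mass.* The functional equation of $\Gamma$ gives
$$\frac{W_N(x+1)}{W_N(x)}=\frac{a_N(x)}{b(x+1)} . \tag{5}$$
This ratio is $1-c_N/x+O(x^{-2})$ as $|x|\to\infty$, so $W_N(x)=O(|x|^{-\Sigma-2N})$. Since $(x_i-x_j)^2\le(1+x_i^2)(1+x_j^2)$,
$$h_N(x)^2\prod_iW_N(x_i)\le\mathrm{const}\cdot\prod_i(1+|x_i|)^{-\Sigma-2}.$$
This is summable when $\Sigma>-1$, so $M_N$ is well defined.

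*Invariance.* By (5), $M_N(x)Q_N(x,y)$ is symmetric in $x$ and $y$. Summing over $x$ gives $M_NQ_N=0$. By Lemma 2(ii), $M_NP_N(t)\le M_N$. Both sides have mass $1$, so they are equal.

*Uniqueness.* The set $X_N$ is connected by nearest-neighbour steps, all of which have positive rate. So all entries of $P_N(1)$ are positive. A nonzero difference $\nu$ of two invariant probability measures would take both signs, giving
$$|\nu|=|\nu P_N(1)|<|\nu|P_N(1)$$
in every entry. This is impossible, because both sides have the same mass.

*Conclusion.* By (2), $M_{N+1}\Lambda^{N+1}_N$ is invariant for $P_N(t)$, so it equals $M_N$. Thus $(M_N)$ is coherent and defines a measure $M$ on $\Omega$. By (3) and the boundary theorem, a probability measure $\mu$ is invariant for $P(t)$ if and only if every $\mu\Lambda^\infty_N$ is invariant for $P_N(t)$. This means that $\mu\Lambda^\infty_N=M_N$ for all $N$, that is, $\mu=M$. ∎

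## 5. The dynamics on patterns

This section is not needed for Theorem 1.

A *pattern* is a finite or infinite sequence of rows $x^k\in X_k$, $k=1,2,\dots$, with
$$x^{k+1}_{i+1}\le x^k_i<x^{k+1}_i .$$
We call $x_i^k$ the position of particle $(k,i)$. Let $K_N(x,\cdot)$ be the uniform distribution on the $h_N(x)$ patterns with $N$ rows and top row $x^N=x$. A probability measure on infinite patterns is *central* if, for every $N$, its first $N$ rows have a law of the form $\mu_NK_N$. The $\mu_N$ are then coherent. So central measures correspond to probability measures $\mu$ on $\Omega$, through $\mu_N=\mu\Lambda^\infty_N$.

We need one observation. Suppose two rows interlace, and a particle moves one step so that its own row stays strictly decreasing. Then at most one interlacing inequality fails. It is restored, without breaking another inequality between these rows, by *pushing* the other particle in it one step in the same direction. For example, if lowering $x_i^{k+1}$ breaks an inequality, then $x_i^k=x_i^{k+1}-1>x_{i+1}^{k+1}$, so $x^k_i$ can be lowered too. The other three cases are the same.

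The *push-block dynamics* of [BO1, §1.5] is defined as follows. Particle $(k,i)$ tries to jump right at rate $a_k(x_i^k)$ and left at rate $b(x^k_i)$. The jump is blocked if it violates interlacing with row $k-1$. Otherwise it takes place, and pushes particles of rows $k+1,k+2,\dots$ as needed. Let $L_N$ be the rate matrix of this dynamics on patterns with $N$ rows. It is local.

**Theorem 2** ([BO1, §1.5]). *Assume (1). The chains $L_N$ do not explode, and they define a Markov semigroup on infinite patterns. In time $t$, it takes the central measure corresponding to $\mu$ to the central measure corresponding to $\mu P(t)$.*

*Proof.* We first show that $K_NL_N=Q_NK_N$. Fix a pattern $T=(x_i^k)$ with top row $y\in X_N$. We must prove that
$$\sum_{S\text{ with top row }x}L_N(S,T)=A_N(x,y)-d_N\mathbf 1_{x=y}\qquad\text{for all }x\in X_N. \tag{6}$$

*The moves into $T$.* A right jump moves a string of particles $(k,i),(k+1,i),\dots$ at consecutive positions. A left jump moves a string $(k,i),(k+1,i+1),\dots$ at equal positions. In both cases all particles of the string have the same jump rate in that direction; for right jumps this is (R1).

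Label a move into $T$ by its direction and by the highest particle $(l,i)$ that it moves. The move is undone by stepping that particle back and pushing the lower rows as needed. So each label belongs to at most one move. Its rate is $a_l(x_i^l-1)$ for a right move and $b(x^l_i+1)$ for a left move.

By the observation above, the move exists exactly when row $l$, after the step back, interlaces row $l+1$ (if $l<N$) or lies in $X_N$ (if $l=N$). The moves with $l=N$ therefore give (6) for $x\ne y$.

*The case $x=y$.* Now the left side of (6) is the total rate of moves into $T$ with $l<N$, minus the total rate of moves out of $T$. If no jump and no step back were blocked, (R2) would make this difference equal to
$$\sum_{l<N}lc_l-\sum_i\big(a_N(y_i)+b(y_i)\big)=A_N(y,y)-d_N .$$
Blocking comes from two kinds of contact between neighbouring rows.

- A contact $x^{l+1}_{i+1}=x^l_i$ removes an incoming rate $a_l(x^l_i-1)$ and an outgoing rate $a_{l+1}(x^{l+1}_{i+1})$. These are equal by (R1).
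- A contact $x^{l+1}_i=x^l_i+1$ removes an incoming rate $b(x_i^l+1)$ and an outgoing rate $b(x^{l+1}_i)$. These are also equal.

So blocking does not change the difference, and (6) holds.

*The semigroups.* Lemma 2(i) gives $P_N(t)K_N\le K_Ne^{tL_N}$. The left side is stochastic and the right side is substochastic, so
$$K_Ne^{tL_N}=P_N(t)K_N. \tag{7}$$
Every pattern has positive weight in some row of $K_N$, so (7) also shows that $e^{tL_N}$ is stochastic.

Let $\Pi$ be the stochastic matrix that deletes row $N+1$. That row does not affect the lower ones, so $L_{N+1}\Pi=\Pi L_N$. Lemma 2(i) and stochasticity give $e^{tL_{N+1}}\Pi=\Pi e^{tL_N}$. By Kolmogorov's extension theorem, these semigroups define a Markov semigroup on infinite patterns. Finally, (7) and (3) give
$$\mu\Lambda^\infty_NK_Ne^{tL_N}=\mu P(t)\Lambda^\infty_NK_N\qquad\text{for every }N,$$
which is the last assertion. ∎

## References

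[A] T. Assiotis, *Random surface growth and Karlin–McGregor polynomials*, Electron. J. Probab. 23 (2018); arXiv:1709.10444.

[AL] T. Assiotis and F. Li, *On some stochastic evolutions on Laguerre–Pólya functions*, arXiv:2611.08073.

[An] W. J. Anderson, *Continuous-Time Markov Chains*, Springer, 1991.

[BO1] A. Borodin and G. Olshanski, *Markov processes on the path space of the Gelfand–Tsetlin graph and on its boundary*, J. Funct. Anal. 263 (2012), 248–303; arXiv:1009.2029. Section numbers refer to the 2010 arXiv text.

[BO2] A. Borodin and G. Olshanski, *The boundary of the Gelfand–Tsetlin graph: a new approach*, Adv. Math. 230 (2012), 1738–1779; arXiv:1109.1412.

[EK] S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.

[O1] G. Olshanski, *The problem of harmonic analysis on the infinite-dimensional unitary group*, J. Funct. Anal. 205 (2003), 464–524; arXiv:math/0109193.

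[S] D. Siegmund, *The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes*, Ann. Probab. 4 (1976), 914–924.

[V] D. Voiculescu, *Représentations factorielles de type II₁ de U(∞)*, J. Math. Pures Appl. 55 (1976), 1–20.

[WW] J. Warren and P. Windridge, *Some examples of dynamics for Gelfand–Tsetlin patterns*, Electron. J. Probab. 14 (2009), 1745–1769; arXiv:0812.0022.
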